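\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Sph}{{\mathbb{S}^2}}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Invariant Gibbs measure for an integrable spin chain]{Invariant Gibbs measure for an integrable spin chain without the Hasimoto transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Angelopoulos, Killip, and Visan proved that the Haldane--Ishimori--Sklyanin spin chain on $\Z$ has a unique global good solution for almost every initial state in thermal equilibrium, and that the resulting flow preserves the Gibbs measure. They obtain these solutions from the Ablowitz--Ladik system by inverting a discrete Hasimoto transform in a random gauge.

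We give a short, self-contained proof of this theorem, at every inverse temperature $\beta>0$, that involves only the spins and makes no use of integrability. A single Gronwall estimate yields both uniqueness and the convergence of finite chains, and the local conservation of spin keeps the limit away from the singularities of the equation.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This paper concerns the following question: how much of the special structure of the spin chain
\begin{equation}\label{E:S}
\frac{d}{dt} \vec S_n = - \vec S_n \times\biggl(\frac{2\vec S_{n+1}}{1+\vec S_n\cdot\vec S_{n+1}} + \frac{2\vec S_{n-1}}{1+\vec S_n\cdot\vec S_{n-1}} \biggr),\qquad n\in\Z,
\end{equation}
is needed to construct its dynamics in thermal equilibrium? Here each $\vec S_n(t)$ lies on the unit sphere $\Sph\subset\R^3$.

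Equation \eqref{E:S} is the Lattice Heisenberg Model (LHM) of Haldane, Ishimori, and Sklyanin \cite{Haldane,Ishimori,Skly}, a completely integrable discretization of the Schr\"odinger maps equation. It is generated by the formal Hamiltonian
\begin{equation}\label{E:H}
H=-2\sum_n \log\frac{1+\vec S_n\cdot\vec S_{n+1}}2,
\end{equation}
the symplectic form being the sum of the area forms of the spheres.

Let $\sigma$ denote area measure on $\Sph$, normalized to have mass one. At inverse temperature $\beta>0$, the Boltzmann weight of one bond is a constant multiple of
\begin{equation}\label{E:g}
g(a,b):=(1+2\beta)\Bigl(\frac{1+a\cdot b}2\Bigr)^{2\beta}.
\end{equation}
Equilibrium on the infinite lattice is understood in the sense of Dobrushin, Lanford, and Ruelle \cite{Dob,LR}, as formulated in \cite{AKV}.

\begin{definition}[Gibbs measure]\label{D:Gibbs}
A probability measure on $(\Sph)^\Z$ is a \emph{Gibbs measure} at inverse temperature $\beta$ if, for all integers $\ell\leq m$, the conditional law of $(s_\ell,\ldots,s_m)$ given $s_{\ell-1}$ and $s_{m+1}$ is proportional to
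$$
\prod_{n=\ell-1}^{m} g(s_n,s_{n+1})\,d\sigma(s_\ell)\cdots d\sigma(s_m).
$$
\end{definition}

The vector field in \eqref{E:S} is singular where two neighbouring spins are antiparallel, and a typical equilibrium configuration comes arbitrarily close to this somewhere on the lattice. Thus the standard theory of ODE does not provide even local solutions. We use the solution class of \cite[Definition~5.3]{AKV}, writing $\langle n\rangle=(1+n^2)^{1/2}$.

\begin{definition}[Good solution]\label{D:good}
A \emph{global solution} is a family of $C^1$ maps $\vec S_n:\R\to\Sph$ that obeys \eqref{E:S}, with no two neighbours ever antiparallel. It is \emph{good} if there are $p>q>1$ and $c>0$ such that, for every $T>0$,
\begin{gather}
\int_{-T}^T \sum_{n\in \Z} \frac{\langle n\rangle^{-q}}{[1+\vec S_n(t) \cdot \vec S_{n+1}(t)]^p}\,dt <\infty,\label{good1}\\
\sup_{|t|\leq T}\ \sum_{n\in \Z}  \frac{e^{-c\langle n\rangle}}{1+\vec S_n(t) \cdot \vec S_{n+1}(t)}<\infty.\label{good2}
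\end{gather}
\end{definition}

Angelopoulos, Killip, and Visan \cite{AKV} proved almost sure existence and uniqueness of good solutions, together with invariance of the Gibbs measure. Theirs is the only earlier proof of which we are aware. They first construct global solutions of the Ablowitz--Ladik system for a discrete analogue of white noise, and show that this noise is invariant. These solutions are carried to \eqref{E:S} by inverting Ishimori's discrete Hasimoto transform, which calls for parallel frames and an $SO(3)$ zero-curvature identity. The inverse depends on a gauge, so the gauge is randomized and its joint law with the noise is shown to be invariant. The image of this joint law is then identified with the Gibbs measure. Differences of solutions are estimated three times: for convergence of the truncated Ablowitz--Ladik flows, for uniqueness of their limit, and for uniqueness in \eqref{E:S}.

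There is an older way to treat infinite lattices: run finite systems from equilibrium data, turn static moment bounds into dynamical ones by stationarity, and let the size tend to infinity. For anharmonic crystals this goes back to Lanford, Lebowitz, and Lieb \cite{LLL}; see \cite{BM,MPPT} for related estimates on the propagation of disturbances, and \cite{Bourgain} for NLS on the line. It is also how the Ablowitz--Ladik system is handled in \cite[\S4]{AKV}, from which we take the use of dyadic truncations and Fatou's lemma.

Our observation is that this method applies to \eqref{E:S} itself, and that the spins are in fact the more convenient variables. Since they are bounded, the error made by cutting the chain is at most $2$, however singular the bond that was cut. The new difficulty is that neighbouring spins might become antiparallel in the limit, at some exceptional time. We exclude this by noting that the interaction of $\vec S_n$ with $\vec S_{n+1}$ does not change $\vec S_n+\vec S_{n+1}$. A bond can therefore be driven to the singularity only by the two adjacent bonds, whose angles are independent of its own in equilibrium.

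In this way the Ablowitz--Ladik system, the Hasimoto transform, the zero-curvature identity, and the random gauge all drop out of the proof, and one estimate on differences replaces three. The results of \cite{AKV} on the Ablowitz--Ladik system and on Poisson geometry are of separate interest; we neither use nor reprove them.

Section~\ref{S:Gibbs} identifies the Gibbs measure and shows that finite chains preserve its marginals. Section~\ref{S:compare} contains the estimate on differences. Section~\ref{S:inv} combines the two to prove the following, which is \cite[Theorem~1.2]{AKV}.

\begin{theorem}[Equilibrium dynamics for LHM]\label{T:main}
Let $\beta>0$ and let $\mu$ be the unique Gibbs measure at inverse temperature $\beta$. Then $\mu$-almost every configuration is the initial value of exactly one global good solution $\vec S$ of \eqref{E:S}. If $\vec S(0)$ has law $\mu$, then so does $\vec S(t)$ for every $t\in\R$.
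\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Gibbs measure and the finite chains}\label{S:Gibbs}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we collect what is needed about equilibrium, beginning with some notation. For $a,b\in\Sph$, let
$$
\rho(a,b):=\frac2{|a+b|},\qtq{so that} \frac{1+a\cdot b}2=\rho(a,b)^{-2}.
$$
We regard $\rho$ as a continuous function with values in $[1,\infty]$. For $a\neq-b$, let
\begin{equation}\label{E:J}
J(a,b):=\frac{2\,a\times b}{1+a\cdot b}=4\,a\times\frac{a+b}{|a+b|^2},\qtq{so that} |J(a,b)|\leq 2\rho(a,b).
\end{equation}
We write $\rho_n$ and $J_n$ for these functions evaluated on the spins at sites $n$ and $n+1$. Then \eqref{E:S} is the conservation law
\begin{equation}\label{E:cons}
\tfrac{d}{dt}\vec S_n=J_{n-1}-J_n.
\end{equation}

For fixed $a$, the quantity $u=(1+a\cdot b)/2$ is uniformly distributed on $[0,1]$ under $d\sigma(b)$. Hence $g(a,b)\,d\sigma(b)$ is a probability measure, under which $u$ has density $(1+2\beta)u^{2\beta}$ regardless of $a$. As $g$ is symmetric, the measures
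\begin{equation}\label{E:muK}
d\mu_K:=\prod_{n=-K}^{K-1}g(s_n,s_{n+1})\prod_{n=-K}^K d\sigma(s_n),\qquad K\geq1,
\end{equation}
form a consistent family of probability measures. Sampling the spins from left to right, we also see that under $\mu_K$ the variables $\rho_{-K},\ldots,\rho_{K-1}$ are \emph{independent and identically distributed}, with
\begin{equation}\label{E:moment}
\E\rho_n^{2+2\beta}=(1+2\beta)\int_0^1u^{\beta-1}\,du<\infty.
\end{equation}

The next result is \cite[Proposition~5.1]{AKV}. We make the same reduction to the convergence of iterated kernels, but use Doeblin's classical argument in place of the Perron--Frobenius theorem.

\begin{proposition}[The Gibbs measure]\label{P:Gibbs}
For each $\beta>0$ there is exactly one Gibbs measure $\mu$. Its marginal on the sites $|n|\leq K$ is $\mu_K$.
\end{proposition}

\begin{proof}
Kolmogorov's extension theorem gives a unique measure with marginals $\mu_K$, and the product form of \eqref{E:muK} shows that it satisfies Definition~\ref{D:Gibbs}.

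For uniqueness, put $g_1=g$ and $g_{j+1}(a,b)=\int g(a,v)g_j(v,b)\,d\sigma(v)$. Each $g_j$ is continuous and has integral one in either variable. Moreover, $\delta:=\min g_2>0$, because $g(a,v)g(v,b)$ vanishes for at most two values of $v$. From
$$
g_{j+2}(a,b)-1=\int\bigl[g_2(a,v)-\delta\bigr]\bigl[g_j(v,b)-1\bigr]\,d\sigma(v)
$$
we get $\|g_{j+2}-1\|_\infty\leq(1-\delta)\|g_j-1\|_\infty$, and so $g_j\to1$ uniformly. Under any Gibbs measure, the law of $(s_n)_{|n|\leq K}$ given $s_{-K-j}=a$ and $s_{K+j}=b$ is
$$
\frac{g_j(a,s_{-K})\,g_j(s_K,b)}{g_{2K+2j}(a,b)}\,d\mu_K.
$$
Averaging over $(a,b)$ and sending $j\to\infty$ shows that the marginal is $\mu_K$.
\end{proof}

By the \emph{finite chain} of size $K$ we mean the system \eqref{E:cons} for $|n|\leq K$, with $J_{-K-1}$ and $J_K$ replaced by zero. Its phase space $X_K\subset(\Sph)^{2K+1}$ consists of the configurations with no antiparallel neighbours. Evidently $\mu_K(X_K)=1$.

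\begin{proposition}[Finite chains]\label{P:finite}
The finite chain defines a smooth global flow on $X_K$, and this flow preserves $\mu_K$.
\end{proposition}

\begin{proof}
Let $H_K=4\sum_{n=-K}^{K-1}\log\rho_n$ be the corresponding part of the sum \eqref{E:H}. The finite chain is the smooth Hamiltonian system $\frac{d}{dt}\vec S_n=\vec S_n\times\nabla_{\vec S_n}H_K$. It therefore conserves $H_K$ and, by Liouville's theorem, the product of the area measures. Since $\rho_n\geq1$, the sublevel sets of $H_K$ are compact subsets of $X_K$; thus solutions are global. Lastly, the density of $\mu_K$ is $(1+2\beta)^{2K}e^{-\beta H_K}$, which is conserved.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Comparison of solutions}\label{S:compare}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section is deterministic. Its purpose is to bound the influence of the spins at $\pm K$ on those near the origin. Given $T>0$, the bound is expressed through
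$$
R_K(\vec S):=\max_{-K\leq n<K}\rho(\vec S_n,\vec S_{n+1})^2 \qtq{and} \Lambda_K(\vec S):=\int_{-T}^T R_K\bigl(\vec S(t)\bigr)\,dt.
$$
The Lipschitz bound \eqref{E:Lip} below is the one behind the uniqueness proof in \cite[Proposition~5.4]{AKV}. We use it in a finite window and assume no equation at the two end sites. This is what allows the same lemma to give existence as well.

\begin{lemma}\label{L:compare}
Let $\vec S,\vec U:[-T,T]\to X_K$ be $C^1$ paths with $\vec S(0)=\vec U(0)$, both of which obey \eqref{E:cons} for $|n|<K$. Then for $|n|\leq K$,
\begin{equation}\label{E:compare}
\sup_{|t|\leq T}|\vec S_n(t)-\vec U_n(t)|\leq 2^{1+|n|-K}\exp\bigl\{8\Lambda_K(\vec S)+8\Lambda_K(\vec U)\bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
Take unit vectors $a\neq-b$ and $a'\neq-b'$, and write $\rho=\rho(a,b)$, $\rho'=\rho(a',b')$, and $d=\max\{|a-a'|,|b-b'|\}$. By \eqref{E:J} and the identity
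$$
\Bigl|\frac{x}{|x|^2}-\frac{y}{|y|^2}\Bigr|=\frac{|x-y|}{|x|\,|y|}
$$
with $x=a+b$ and $y=a'+b'$, we have
\begin{equation}\label{E:Lip}
|J(a,b)-J(a',b')|\leq 2\rho\, d+2\rho\rho' d\leq 4\rho\rho' d\leq 2\bigl[\rho^2+(\rho')^2\bigr]d.
\end{equation}

Now let
$$
M(t):=\max_{|n|\leq K}2^{K-|n|}|\vec S_n(t)-\vec U_n(t)| \qtq{and} L(t):=R_K\bigl(\vec S(t)\bigr)+R_K\bigl(\vec U(t)\bigr).
$$
If $|n|<K$, then the two paths differ by at most $2^{1+|n|-K}M$ at each of the sites $n-1$, $n$, and $n+1$. Applying \eqref{E:Lip} to both terms in \eqref{E:cons} gives
$$
2^{K-|n|}\bigl|\tfrac{d}{dt}(\vec S_n-\vec U_n)\bigr|\leq 8LM.
$$
If $|n|=K$, we simply have $|\vec S_n-\vec U_n|\leq2$. Together, these yield
$$
M(t)\leq 2+8\,\Bigl|\int_0^tL(\tau)M(\tau)\,d\tau\Bigr|,
$$
and \eqref{E:compare} follows from Gronwall's inequality.
\end{proof}

\begin{proposition}[Uniqueness]\label{P:uniq}
Two global good solutions of \eqref{E:S} that agree at $t=0$ agree for all time.
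\end{proposition}

\begin{proof}
Fix $T>0$ and let $\vec S$ be good, with exponents $p>q>1$. By \eqref{good1}, the function $W=\sum_n\langle n\rangle^{-q}\rho_n^{2p}\geq1$ is integrable on $[-T,T]$. As
$$
R_K\leq\bigl(\langle K\rangle^qW\bigr)^{1/p}\leq\langle K\rangle^{q/p}\,W,
$$
we have $\Lambda_K(\vec S)=o(K)$. For two good solutions with the same data, the right side of \eqref{E:compare} is thus $2^{1+|n|-K}e^{o(K)}$, which tends to zero as $K\to\infty$.
\end{proof}

\begin{remark}
In \cite[\S5]{AKV} it is left open whether uniqueness holds among all global solutions. We record in passing that it does not, by adapting the Tikhonov-type example for oscillator chains in \cite[\S1]{BM}. For $a\in\Sph$, the map $b\mapsto v=J(a,b)$ is a bijection from $\Sph\setminus\{-a\}$ onto $a^\perp$, with inverse
$$
b=\frac{(4-|v|^2)\,a+4\,v\times a}{4+|v|^2}.
$$
The equation at site $n$ reads $J(\vec U_n,\vec U_{n+1})+J(\vec U_n,\vec U_{n-1})=-\frac{d}{dt}\vec U_n$, and all three terms lie in $\vec U_n^\perp$. It can therefore be solved for either neighbour of $\vec U_n$. By induction, any two smooth curves $\vec U_0,\vec U_1:\R\to\Sph$ that are never antiparallel extend uniquely to a smooth global solution. Every global solution is smooth, by \eqref{E:S}. Altering its spins at sites $0$ and $1$ for $t>1$ only, we obtain a different solution with the same initial data.
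\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Invariance of the Gibbs measure in infinite volume}\label{S:inv}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In view of Propositions~\ref{P:Gibbs} and~\ref{P:uniq}, it remains to construct good solutions and to find their law. We obtain them as limits of finite chains.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Set $p=1+\beta$ and $q=1+\beta/2$. Throughout, $K$ runs over the powers of two and $T$ over the positive integers.

Let $s$ have law $\mu$, and let $\vec S^K(t)$ be the solution of the finite chain with initial data $(s_n)_{|n|\leq K}$. By Propositions~\ref{P:Gibbs} and~\ref{P:finite}, it is almost surely defined for all time, and $\vec S^K(t)$ has law $\mu_K$ for each $t$. We write $m_r=\E\rho(s_0,s_1)^r$, which is finite for $r\leq2p$ by \eqref{E:moment}.

\smallskip
\textbf{Step 1.} \emph{The finite chains converge.} Since $R_K^{\,p}\leq\sum_{n=-K}^{K-1}\rho_n^{2p}$, stationarity and Jensen's inequality give
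$$
\E\Lambda_K(\vec S^K)=2T\,\E R_K(s)\leq 2T\,(2Km_{2p})^{1/p}.
$$
As $p>1$ and $K$ is dyadic, $\sum_K K^{-1}\Lambda_K(\vec S^K)$ has finite expectation. Hence, almost surely, $\Lambda_K(\vec S^K)=o(K)$ for every $T$.

We apply Lemma~\ref{L:compare} to $\vec S^K$ and the restriction of $\vec S^{2K}$ to $|n|\leq K$. Noting that $\Lambda_K(\vec S^{2K})\leq\Lambda_{2K}(\vec S^{2K})$, we find
$$
\sup_{|t|\leq T}|\vec S^{2K}_n(t)-\vec S^K_n(t)|\leq 2^{1+|n|-K}e^{o(K)}\qquad\text{for $K\geq|n|$},
$$
which is summable in $K$. Almost surely, then, each $\vec S_n^K$ converges locally uniformly to a continuous function $\vec S_n:\R\to\Sph$, and $\vec S(0)=s$. As a limit of measurable functions of $s$, the configuration $\vec S(t)$ is measurable.

\smallskip
\textbf{Step 2.} \emph{The limit has law $\mu$ at every time.} Fix $t\in\R$ and $N\geq1$. For every $K\geq N$, the law of $(\vec S_n^K(t))_{|n|\leq N}$ is $\mu_N$. The same is then true of the almost sure limit $(\vec S_n(t))_{|n|\leq N}$. As $N$ is arbitrary, $\vec S(t)$ has law $\mu$.

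\smallskip
\textbf{Step 3.} \emph{The limit is a good solution.} Fix $n$ and let $K\geq|n|+2$. When we add the equations \eqref{E:cons} at sites $n$ and $n+1$, the current $J_n$ cancels:
$$
\tfrac{d}{dt}\bigl(\vec S^K_n+\vec S^K_{n+1}\bigr)=J_{n-1}-J_{n+1}.
$$
Recalling that $\rho_n=2/|\vec S^K_n+\vec S^K_{n+1}|$ and using \eqref{E:J}, we see that along $\vec S^K$,
$$
\bigl|\tfrac{d}{dt}\rho_n\bigr|\leq\tfrac12\rho_n^2\,|J_{n-1}-J_{n+1}|\leq\rho_n^2\,(\rho_{n-1}+\rho_{n+1}).
$$
At each fixed time, $\rho_{n-1}$, $\rho_n$, and $\rho_{n+1}$ are independent, so the right side has expectation $2m_1m_2$. Integrating in time, we deduce that the functional
$$
Y_n:=\sup_{|t|\leq T}\rho_n(t)+\int_{-T}^T\rho_n(t)^{2p}\,dt
$$
satisfies
$$
\E Y_n(\vec S^K)\leq m_1+4Tm_1m_2+2Tm_{2p}=:C_T.
$$

Because $\rho$ is continuous into $[1,\infty]$, Step~1 and Fatou's lemma in $t$ show that $Y_n(\vec S)\leq\liminf_K Y_n(\vec S^K)$ almost surely. A second use of Fatou's lemma gives $\E Y_n(\vec S)\leq C_T$ for all $n$. As $q>1$, it follows that almost surely
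\begin{equation}\label{E:Y}
\sum_{n\in\Z}\langle n\rangle^{-q}\,Y_n(\vec S)<\infty\qquad\text{for every $T$.}
\end{equation}

Now recall that $(1+\vec S_n\cdot\vec S_{n+1})^{-1}=\rho_n^2/2$. The integral terms in \eqref{E:Y} give \eqref{good1}. The supremum terms give $\sup_{|t|\leq T}\rho_n(t)=O(\langle n\rangle^q)$, and hence \eqref{good2} for every $c>0$. In particular, each $|\vec S_n+\vec S_{n+1}|$ is bounded away from zero on $[-T,T]$, so that $J_n(\vec S^K)\to J_n(\vec S)$ uniformly there. We may therefore send $K\to\infty$ in
$$
\vec S_n^K(t)=s_n+\int_0^t\Bigl[J_{n-1}\bigl(\vec S^K(\tau)\bigr)-J_n\bigl(\vec S^K(\tau)\bigr)\Bigr]\,d\tau
$$
to conclude that each $\vec S_n$ is $C^1$ and obeys \eqref{E:S}.

\smallskip
Thus, for $\mu$-almost every $s$, the limit $\vec S$ is a global good solution with initial value $s$. It is the only one by Proposition~\ref{P:uniq}. Time translates of good solutions are good, so uniqueness also shows that the maps $\vec S(0)\mapsto\vec S(t)$ form a group on the full-measure set of data that admit a good solution. By Step~2, this group preserves $\mu$.
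\end{proof}

\end{document}
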